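\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathscr C}
\newcommand{\EH}{\mathcal{EH}}
\newcommand{\FT}{\mathfrak F}
\newcommand{\KK}{\mathbb K}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{The Extended Haagerup fusion categories are determined by their dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grossman, Morrison, Penneys, Peters, and Snyder showed that the Morita equivalence class of Extended Haagerup consists of four fusion categories. We show that these are the only unitary fusion categories of their global dimension $570.2468\ldots$, with no assumption on the rank, the fusion rules, or the center. In particular each of the four fusion rings has a unique unitary categorification, which was open for $\EH_3$ and $\EH_4$.
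\end{abstract}
\maketitle

\section{Introduction}

The main theorem of \cite{GMPPS} says that exactly four fusion categories $\EH_1,\dots,\EH_4$ are Morita equivalent to the even parts of the Extended Haagerup subfactor \cite{BMPS}, that they are unitary, and that any two are related by a unique Morita equivalence. In this paper we show that, among unitary fusion categories, the hypothesis of Morita equivalence can be replaced by the equality of a single number.

\begin{thm}\label{thm:main}
Let $D=570.2468\ldots$ be the largest root of $t^3-585t^2+8450t-21125$. Up to tensor equivalence there are exactly four unitary fusion categories of global dimension $D$, namely $\EH_1$, $\EH_2$, $\EH_3$, and $\EH_4$.
\end{thm}

\begin{cor}
\begin{enumerate}
\item The fusion ring of each $\EH_i$ has a unique unitary categorification.
\item A unitary fusion category whose center has the modular data of $Z(\EH_1)$ is Morita equivalent to $\EH_1$, in exactly one way.
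\item The standard invariant of any irreducible finite depth subfactor of global index $D$ comes from a simple object in the Morita equivalence between some $\EH_i$ and $\EH_j$.
\end{enumerate}
\end{cor}

Part (1) was known for $\EH_1$ and $\EH_2$. For $\EH_3$ it is left open in \cite[\S2.3]{GMPPS}, where it is noted that, without it, a new construction of that fusion ring would not by itself give a new construction of Extended Haagerup. Theorem \ref{thm:main} shows that any construction of a unitary fusion category of dimension $D$ would suffice.

The closest analogue we know is Arhancet's recognition theorem for the Haagerup categories \cite{Arh}, which follows a strategy of Huang \cite{Hua} and assumes the rank, the invertible objects and their associator, and noncommutativity. Morrison--Walker \cite{MW} and Gannon--Morrison \cite{GM} determined the modular data of $Z(\EH_1)$ starting from known fusion rules. We use the same Galois symmetry to go from the dimension to the fusion rules. The use of formal codegrees for classification is due to Ostrik \cite{Ost}; see also \cite{Sch}.

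The proof has a combinatorial part and a categorical part. In Section \ref{sec:comb} we show that the dimensions of simple objects are short vectors in a lattice $\mathbb Z^3$, and that their coordinates are Frobenius--Schur indicators. This leaves four possible lists of dimensions. In Section \ref{sec:123} we treat three of them. Two reduce to the classification of small index subfactors, and for the third we solve for an Ocneanu connection. In Section \ref{sec:4} we treat the fourth by showing that the category must contain a Q-system of dimension $8.028\ldots$. The idea of reading rotational eigenvalues from the center appears in \cite{BJT}.

We rely on the theorem of \cite{GMPPS} quoted above. Section \ref{sec:comb} needs only pseudo-unitarity, but the later sections use positivity, and we do not know whether there are non-unitary categories of dimension $D$.

Throughout, $|y|$ is the dimension of $y$ and $[y:z]$ is the multiplicity of $z$ in $y$. We often omit $\otimes$ and write $+$ for $\oplus$. Decimals are roundings of explicit algebraic numbers, and are used only to establish strict inequalities.

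\section{Combinatorics of fusion categories of dimension $D$}\label{sec:comb}

\subsection{The lattice}
Let $x=-2\cos\frac{8\pi}{13}-2\cos\frac{12\pi}{13}=2.651093\ldots$, so $x^3=x^2+4x+1$. The field $\KK=\mathbb Q(x)$ has ring of integers $\mathbb Z[x]$. The conjugates of $x$ are $x_1=x$, $x_2=-1-1/x$, and $x_3=-1/(x+1)$, and we write $w_1,w_2,w_3$ for the corresponding conjugates of $w\in\KK$. Put
$$e_1=x,\qquad e_2=x+1,\qquad e_3=x^2+x.$$
Then $D=5(e_1^2+e_2^2+e_3^2)$, which has norm $5^3\cdot13^2$. Since $xx_2+(x+1)(x_2+1)+xx_2(x+1)(x_2+1)=0$, the basis $e_1,e_2,e_3$ of $\mathbb Z[x]$ is orthonormal for
$$\langle w,w'\rangle=\Tr_{\KK/\mathbb Q}(5ww'/D).$$
We write $(i,j,k)$ for $ie_1+je_2+ke_3$. Thus $1=(-1,1,0)$, $e_1e_2=e_3$, and
$$e_1^2=(-1,0,1),\quad e_2^2=(0,1,1),\quad e_1e_3=(1,1,2),\quad e_2e_3=(1,1,3),\quad e_3^2=(2,3,8),$$
\begin{equation}\label{eq:ratios}
D/D_2=1+5e_3,\qquad D/D_3=1+5(e_1+e_2+3e_3).
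\end{equation}

\subsection{Indicators}
Let $\C$ be a pseudo-unitary fusion category with fusion algebra $R$, and let $F:Z(\C)\to\C$ be the forgetful functor. The formal codegrees $f_E$ of the irreducible representations $E$ of $R$ satisfy $[y:1]=\sum_E\Tr_E(y)/f_E$. Let $S$ and $T=(\theta_Z)$ be the unitary modular matrices of $Z(\C)$, and let $N$ be the order of $T$. We use the following facts.
\begin{itemize}
\item The simple objects of $Z(\C)$ whose image contains $1$ are objects $A_E$ indexed by the $E$, with $|A_E|=\dim\C/f_E$, $[F(A_E):1]=\dim E$, and trivial twist. The class $F(Z)$ acts on $E$ by $f_ES_{Z,A_E}$. Each $f_E$ divides $\dim\C$ and lies in the field generated by dimensions \cite[\S2]{Ost}.
\item The trace of rotation on $\Hom(1\to y^{\otimes n})$ is $\nu_n(y)=\sum_ZS_{1,Z}\theta_Z^n[F(Z):y]$ \cite[Thm.~4.1]{NS}.
\item The entries of $S$ lie in $\mathbb Q(\zeta_N)$. For each automorphism $\sigma$ of this field there are signs $\epsilon$ and a permutation $\hat\sigma$ with $\sigma(S_{Z,Z'})=\epsilon(Z)S_{\hat\sigma Z,Z'}$ and $\theta_{\hat\sigma Z}=\sigma^2(\theta_Z)$ \cite{DLN}. Every prime dividing $N$ divides the norm of $\dim\C$ \cite{BNRW}.
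\end{itemize}

\begin{lem}\label{lem:ind}
Let $n$ be prime to $N$, define $\sigma$ by $\sigma(\zeta_N^n)=\zeta_N$, and put $\omega_n=\hat\sigma(1)$. Then $F(\omega_n)=\sum_y\nu_n(y)y$, and this element acts on $E$ by $f_E/\sigma(f_E)$.
\end{lem}
\begin{proof}
Write $A=A_E$. The element $\sum_y\nu_n(y)y$ acts on $E$ by $f_E(ST^nS)_{1,A}$. Since $STS=T^{-1}ST^{-1}$, and $\hat\sigma1$ and $\hat\sigma A$ have trivial twist,
$$\sigma\big((ST^nS)_{1,A}\big)=\epsilon(1)\epsilon(A)(STS)_{\hat\sigma1,\hat\sigma A}=\epsilon(1)\epsilon(A)S_{\hat\sigma1,\hat\sigma A}=\sigma^2(S_{1,A}).$$
So $(ST^nS)_{1,A}=1/\sigma(f_E)$. On the other hand $F(\omega_n)$ acts by $\epsilon(1)f_E/\sigma(f_E)$, and taking $A=1$ shows $\epsilon(1)=1$.
\end{proof}

\subsection{The four types}
From now on $\dim\C=D$.

\begin{prop}\label{prop:ind}
All dimensions lie in $\mathbb Z[x]$. Apart from the three conjugates $\chi_1,\chi_2,\chi_3$ of the dimension character, the irreducible representations of $R$ have codegree $5$, and their direct sum $E'$ is three dimensional. If $y\ne1$ is simple with $|y|=(i,j,k)$, then $k\in\{0,1\}$ and
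$$\nu_2(y)=\nu_3(y)=k,\qquad \nu_4(y)=i+j+3k.$$
\end{prop}
\begin{proof}
We first argue as in \cite{GS}. Dimensions are real cyclotomic integers. If $\sigma$ fixes $\KK$, then $\sum_y\sigma(|y|)^2=D$, so the Frobenius--Perron bound forces $\sigma(|y|)=\pm|y|$. These signs define a $\mathbb Z/2$-grading, which is trivial because $D/2$ is not an algebraic integer. So the dimensions and codegrees lie in $\KK$.

For $w\in\KK$, let $\iota(w)=\frac15\sum_y\langle w,|y|\rangle y$. This element acts by $w_r$ in $\chi_r$ and by zero in all other irreducibles. Applying $\chi_1$ gives $\sum_y\langle w,|y|\rangle|y|=5w$. In coordinates, summing over simples $y\neq1$,
\begin{equation}\label{eq:sums}
\textstyle\sum i^2=\sum j^2=4,\qquad\sum k^2=5,\qquad\sum ij=1,\qquad\sum ik=\sum jk=0.
\end{equation}

Lemma \ref{lem:ind} applies to $n=2,3,4$, and $\sigma(x)$ is $x_2,x_2,x_3$ respectively. So $\nu_2(y)\in\{0,1\}$, and \eqref{eq:ratios} gives $\sum_y\nu_2(y)k=5=\sum k^2$. Hence every $k$ is $0$ or $1$, and $\nu_2(y)=1$ when $k=1$. Now $F(\omega_2)$ contains $1+\sum ky=1+\iota(5e_3)$ and has the same dimension, so the two are equal. Therefore $f_E=\sigma(f_E)$ for each remaining $E$. Such an $f_E$ is a rational integer greater than $1$ dividing $D$, so it is $5$. As $\sum_r1/D_r=2/5$, we get $\dim E'=3$. Finally, Lemma \ref{lem:ind} gives $F(\omega_3)=F(\omega_2)$ and $F(\omega_4)=1+5\iota(e_1+e_2+3e_3)$.
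\end{proof}

In particular $\C$ has rank $6$, $8$, or $12$, and for all objects $y,z$,
\begin{equation}\label{eq:gram}
\Tr_{E'}(y\ol z)=5\dim\Hom(y\to z)-\langle|y|,|z|\rangle.
\end{equation}

\begin{prop}\label{prop:types}
The nontrivial simple objects are five self-dual objects of dimensions $(i,j,1)$, together with at most one dual pair, according to one of the following types.
$$\begin{array}{c|l|c}
\text{type}&\text{the five values of }(i,j)&\text{dual pair}\\\hline
1&(-1,-1),\ (-1,0),\ (0,1),\ (1,1),\ (1,-1)&\text{none}\\
2&(-1,-1),\ (-1,0),\ (0,1),\ (1,0),\ (1,0)&(0,1,0)\\
3&(-1,0),\ (0,1),\ (1,1),\ (0,-1),\ (0,-1)&(1,0,0)\\
4&(-1,0),\ (0,1),\ (1,-1),\ (0,0),\ (0,0)&(1,1,0)
\end{array}$$
In types $1$ and $2$, the object $t$ of dimension $(-1,-1,1)$ satisfies $t\otimes t=1+t+t'$ with $t'$ simple.
\end{prop}
\begin{proof}
Nontrivial objects with $k=0$ come in dual pairs, so \eqref{eq:sums} gives $i,j\in\{0,\pm1\}$ for all simples. The order of the group of invertibles divides $D$, and four nontrivial invertibles would give $\sum ij=-4$. So there are none, and each pair has $(i,j)=(1,0)$, $(0,1)$, or $(1,1)$.

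Over the five self-dual objects, $\sum i=\sum j=0$ and $\sum ij$ is odd, so $\sum i^2$ and $\sum j^2$ are at least $2$. Hence at most one pair has $i=1$ and at most one has $j=1$. Two pairs would give rank $10$, so there is at most one. In each of the four cases, \eqref{eq:sums} determines the five values $(i,j)$ up to a common sign. It remains to exclude the negatives of the four lists.

Suppose there is an object $t$ of dimension $(-1,-1,1)$. Then $t\otimes t-1$ has dimension $(-2,-1,2)$. So it is either $t+t'$ with $|t'|=(-1,0,1)$, or $2t$ plus a single object of dimension $(0,1,0)$. The latter is not self-dual, so the former holds. This excludes the negatives of lists 1 and 3.

In the negative of list 2, let $|B|=(0,1,0)$. Comparing coordinates, $B\ol B$ and $\ol BB$ each have two simple summands, while $BB$ has three. This contradicts $\End(BB)\cong\Hom(\ol BB\to B\ol B)$.

The negative of list 4 has an object $y$ of dimension $(-1,1,1)$. By \eqref{eq:gram}, it acts on $E'$ as a self-adjoint operator with integral characteristic polynomial, $\Tr y=-2$, and $\Tr y^2=2$. So its eigenvalues are $-1,-1,0$. Then \eqref{eq:gram} gives $5[y^2:y]=13-2$, which is impossible.
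\end{proof}

The dimensions listed in \cite[\S2]{GMPPS} show that $\EH_i$ has type $i$.

\section{Uniqueness of $\EH_1$, $\EH_2$, and $\EH_3$}\label{sec:123}

From now on $\C$ is unitary.

\subsection{$\EH_1$ and $\EH_2$}\label{sec:Q}
Suppose $y$ is simple with $\nu_2(y)=\nu_3(y)=1$, and that $y\otimes y$ is a multiplicity free sum of self-dual simples including $y$. Let $p_j\in\End(y\otimes y)$ be the projection onto $j$. The one-click rotation $\FT$ is an orthogonal involution of the real span of the $p_j$ with trace $\nu_4(y)$, and $\FT(\id)=|y|p_1$.

If $p_y-\FT(p_y)$ is a multiple of $\id-|y|p_1$, then $1+y$ is a Q-system. Indeed, the trivalent vertex is rotationally invariant because $\nu_3(y)=1$, and the hypothesis is the $I=H$ relation of \cite[Prop.~A.1]{GMPPS}; see also \cite[Lem.~3.3]{GI}.

\begin{prop}\label{prop:12}
If $\C$ has type $i\in\{1,2\}$, then $\C\cong\EH_i$.
\end{prop}
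\begin{proof}
The space $\End(t\otimes t)$ is three dimensional and $\nu_4(t)=1$. So the $-1$ eigenspace of $\FT$ is spanned by $\id-|t|p_1$, and $1+t$ is a Q-system. It gives an irreducible finite depth subfactor planar algebra of index $4.3772\ldots$. Up to duality, the only one at this index is Extended Haagerup (\cite{Haa,BMPS}; see \cite{JMS}). Its even part is a subcategory of $\C$ of dimension $D$, so it is all of $\C$.
\end{proof}

\subsection{$\EH_3$}
Let $\C$ have type 3, with simples $1,X,\ol X,Y_1,Y_2,U,V,W$. In scalar formulas we use the same letters for the dimensions
$$|X|=x,\qquad Y=x^2-1,\qquad U=x^2,\qquad V=x^3-2x,\qquad W=x^3-x.$$
Comparing coordinates, $XX=\ol X\,\ol X=U$, and we may label so that $X\ol X=1+Y_2$. Since $XX$ is simple, $\ol XX=1+Y_1$. Frobenius reciprocity and dimensions then give, in order,
$$XY_1=X+V,\quad XY_2=W,\quad XU=\ol X+W,\quad XV=V+W+Y_2,\quad XW=U+V+W+Y_1.$$
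Right multiplication by $X$ is given by the same rules with $Y_1$ and $Y_2$ exchanged.

A \emph{cell} is a quadruple of simples $(a,b,c,d)$ with $b\subset Xa$, $c\subset aX$, $d\subset bX$, and $d\subset Xc$. Its \emph{edges} are $(a,b),(a,c),(b,d),(c,d)$. Let $w(a,b,c,d)$ be $\sqrt{|a||d|}$ times the corresponding entry of the associator on $\Hom(d\to XaX)$. This is the connection of $X$. Fixing $(a,d)$ gives a \emph{block}, which is $\sqrt{|a||d|}$ times a unitary matrix. Fixing $(b,c)$ gives a \emph{coblock}, which is $\sqrt{|b||c|}$ times a unitary matrix.

A \emph{gauge change} multiplies $w$ by phases attached to the edges, chosen independently for the four kinds of edge. By Ocneanu's theorem, the gauge class of $w$ determines the standard invariant of $X$ \cite[Ch.~9--12]{EK}. It therefore determines $\C$, which is generated by $X\ol X$.

The matrices of size greater than one are as follows.
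$$\begin{array}{c|l|l}
\text{size}&\text{blocks}&\text{coblocks}\\\hline
2&(\ol X,X),\ (V,W),\ (W,V)&(U,U),\ (Y_2,Y_1),\ (V,V)\\
3&(V,V)&(V,W),\ (W,V),\ (W,W)\\
4&(W,W)&
\end{array}$$
Call the sixteen cells with all labels in $\{V,W\}$ the \emph{core}. Matrices of size one and the row norms determine $|w|$ outside the core. The row and column norms then determine $|w|$ on the core in terms of $s=|w(V,V,V,V)|^2$. In particular,
$$|w(W,V,V,W)|^2=s,\quad|w(V,W,W,V)|^2=s-W,\quad|w(V,V,W,V)|^2=V^2-YV-s.$$

After rephasing, each $3\times3$ matrix has first row and column $(m,\sqrt{rV},\sqrt{rW})$, of norm $n$ say. By unitarity its remaining entries are determined by one phase $\sigma$, and its second row is $(\sqrt{rV},C_1,C_2)$, where
\begin{equation}\label{eq:3x3}
C_1=\frac{\sigma nW-mV}{V+W},\qquad C_2=-\frac{(m+\sigma n)\sqrt{VW}}{V+W}.
\end{equation}
Here $(m,r,n)$ is $(1,Y,V)$ for the block $(V,V)$, is $(U,U,W)$ for the coblock $(W,W)$, and is $(Y,Y,\sqrt{VW})$ for the other two coblocks.

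We will need the following identities, which are checked using $x^3=x^2+4x+1$:
\begin{equation}\label{eq:s0}
s_0:=\Big(\frac{V(W-1)}{V+W}\Big)^2=W+\Big(\frac{W^2-UV}{V+W}\Big)^2=W^2-UV-YV-UY+\frac{2UY}{(Y-x)^2}.
\end{equation}
All three equal $(U+W)^2/(Y-x)^2=46.42\ldots$.

\begin{lem}\label{lem:4x4}
We have $s=s_0$, and the $4\times4$ block is determined up to rephasing and complex conjugation.
\end{lem}
\begin{proof}
Applying \eqref{eq:3x3} to the block $(V,V)$ gives $s_0\le s<60$. Order the rows of the $4\times4$ block as $U,Y_1,V,W$ and its columns as $U,Y_2,V,W$. After rephasing, it is $\Lambda N\Lambda$, where $\Lambda^2=\operatorname{diag}(U,Y,V,W)$,
$$N=\begin{pmatrix}\xi/x&1&1&1\\1&1&\ol u&\ol v\\1&\ol{u'}&*&*\\1&\ol{v'}&*&*\end{pmatrix},$$
and $\xi,u,v,u',v'$ are phases. Put $z=Y+x\xi$. Orthogonality of the first two rows, and of the first two columns, gives
$$z+Vu+Wv=0=z+Vu'+Wv'.$$
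So $u\neq v$, and $(u',v')$ is either $(u,v)$ or $(z/\ol z)(\ol u,\ol v)$. Orthogonality of the third row to the first two gives
$$\sqrt s=\frac{|x\xi+Yu'-v(U+Yu')|}{|u-v|},\qquad|w(W,V,W,W)|=\sqrt{\frac VW}\,\frac{|x\xi+Yu'-u(U+Yu')|}{|u-v|}.$$

If $u'=u$, the first numerator is $|Y+(V-Y)u+(W+U)v+Yuv|$. Dividing by $\sqrt{uv}$ and taking imaginary parts gives $\sqrt s\ge(W+U-V+Y)/2$. Then $s>61$, a contradiction.

So $u'=(z/\ol z)\ol u$. Put $\tau=v\ol u$. Using $U-Y=1$ and $Y^2=U+V+W$, we find
$$\ol z\big(x\xi+Yu'-u(U+Yu')\big)=W(\ol\tau-1)(U+Y\tau).$$
Since $|z|=|V+W\tau|$, it follows that
$$|w(W,V,W,W)|^2=\frac{VW|U+Y\tau|^2}{|z|^2}=UY-\frac{2UY}{|z|^2}.$$
The norm of the third row now gives $s=W^2-UV-YV-UY+2UY/|z|^2$. As $|z|\ge Y-x$, equation \eqref{eq:s0} shows $s\le s_0$. Thus $s=s_0$ and $\xi=-1$. This determines $(u,v)$ up to conjugation, and $(u,v)$ determines $N$.
\end{proof}

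Replacing $\C$ by its complex conjugate if necessary, we may assume
$$u=0.7364+0.6766i,\qquad v=-0.8255-0.5643i.$$
By \eqref{eq:s0}, the block $(V,V)$ and the coblock $(W,W)$ have $\sigma=1$. The other two $3\times3$ coblocks have $\sigma=0.4567\pm0.8896i$. To fix these signs we use the isomorphism $XX\cong\ol X\,\ol X$.

\begin{lem}
The $4\times4$ block determines the coblocks $(W,V)$ and $(V,W)$ up to rephasing.
\end{lem}
\begin{proof}
The space $\mathcal H=\Hom(W\to XY_1U)$ has an orthonormal basis indexed by the summands $U,Y_2,V,W$ of $Y_1U$. Writing $U=XX$ and $Y_1X=W$ identifies $\mathcal H$ with $\Hom(W\to XWX)$. The first two rows of the $4\times4$ block give unit vectors
$$n_U=(-x,\sqrt{UY},\sqrt{UV},\sqrt{UW})/W,\qquad n_Y=(\sqrt{UY},Y,\sqrt{YV}\ol u,\sqrt{YW}\ol v)/W.$$
These lie in the channels $X\subset XY_1$ and $V\subset XY_1$ respectively.

Now write $U=\ol X\,\ol X$ and $Y_1\ol X=\ol X+V$. The last three basis vectors span $\Hom(W\to XV\ol X)$, whose associator is the coblock $(W,V)$ up to transposition and conjugation. Its rows give unit vectors $r_{Y_2},r_V,r_W\in\mathcal H$. The objects $V$ and $W$ each occur once in $XY_1\ol X$, through $V\subset XY_1$. So $r_V$ and $r_W$ are orthogonal to $n_U$, and $r_{Y_2}$ is proportional to the projection of $n_U$. The coblock is therefore in the form \eqref{eq:3x3} in our basis, and
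$$r_V=(0,\sqrt{YV},C_1,C_2)/\sqrt{VW}.$$

Both $n_Y$ and $r_V$ lie in $\Hom(W\to VU)$. Their inner product is a wheel diagram with rim labelled $V,Y_1,W,V$, whose hub is the unitary $XX\to\ol X\,\ol X$. Rotating the hub by one click gives another unitary, since $\Hom(1\to X^{\otimes4})$ is one dimensional. Hence the same wheel computes the inner product of two unit vectors in the one dimensional space $\Hom(V\to Y_1U)$. Comparing normalizations gives $|\langle n_Y,r_V\rangle|^2=YV/(VW)$, that is,
$$\big|Y+uC_1+\sqrt{W/V}\,vC_2\big|=W=15.98\ldots.$$
For $\sigma=0.4567-0.8896i$ the left side exceeds $22$, so $\sigma$ is determined. The same argument with the tensor product reversed treats the coblock $(V,W)$.
\end{proof}

\begin{prop}\label{prop:3}
If $\C$ has type $3$, then $\C\cong\EH_3$.
\end{prop}
\begin{proof}
Take two categories of type 3 with the same $u$, and let $\theta$ be the cellwise ratio of their connections. A $2\times2$ unitary is determined up to rephasing by its moduli. So on every block and coblock, $\theta$ is a product of row phases and column phases. We gauge $\theta$ to $1$ in three steps.

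On the core, the mixed second differences of $\log\theta$ in $(b,c)$ and in $(a,d)$ vanish modulo $2\pi i$. So $\theta$ is a product of functions of the four edges there, and we remove it.

The five matrices of size $3$ or $4$ meet one another only in the core. Each row or column lying outside the core is the set of cells of that matrix on one edge, and this edge meets none of the other four matrices. So we can make $\theta=1$ on all five.

Fifteen cells remain, namely those with a label $1$, $X$, or $\ol X$. Nine lie in the coblock $(Y_2,Y_1)$, the block $(\ol X,X)$, and the coblock $(U,U)$. Taken in this order, each of these has exactly one cell already treated, and its other row and column correspond to edges of no treated cell. Each of the last six cells has an edge lying on no other cell. Hence $\theta$ is a gauge change.

Thus $\C$ is equivalent to $\EH_3$ or to its complex conjugate. The conjugate is Morita equivalent to the conjugate of $\EH_1$, which is $\EH_1$ by Proposition \ref{prop:12}. So by \cite{GMPPS} it is $\EH_3$.
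\end{proof}

\section{Uniqueness of $\EH_4$}\label{sec:4}

\subsection{The fusion ring}
Let $\C$ have type 4. Name the dual pair $Z,\ol Z$, and the other nontrivial simples by
$$|G|=(-1,0,1),\qquad|H|=(1,-1,1),\qquad|K_1|=|K_2|=(0,0,1),\qquad|L|=(0,1,1).$$
Since the rank is $8$, we have $E'=\psi\oplus\rho$ with $\dim\rho=2$, and $\psi$ is integer valued. The elements $\iota(e_r)$ vanish on $E'$, which gives the relations
$$G+H+K_1+K_2+L=0,\qquad Z+\ol Z=1+G-H=H-1-L.$$
Together with $\sum_y\psi(y)^2=5$, they determine $\psi$.

Now \eqref{eq:gram} gives the Gram matrix of the $\rho(y)$. It shows that $\rho(H)=1$ and that $\rho(G)$ is a reflection. It also shows that $\rho(K_1-K_2)$ and $\rho(Z-\ol Z)$ are orthogonal to each other and to $1$ and $\rho(G)$, with square norm $10$. So, in terms of the Pauli matrices and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and after exchanging $Z$ and $\ol Z$ if necessary,
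$$\begin{array}{c|ccccc}
&G&H&K_1,\ K_2&L&Z,\ \ol Z\\\hline
\psi&-1&0&1&-1&0\\
\rho&-\sigma_z&1&(-1\mp\sqrt5\sigma_x)/2&\sigma_z&(-\sigma_z\pm\sqrt5J)/2
\end{array}$$
This determines the fusion rules, which are therefore those of $\EH_4$ in \cite[\S2.4]{GMPPS}. In particular,
$$GG=1+G+H+K_1+K_2+L,\quad\ol ZZ=GG-K_2,\quad Z\ol Z=GG-K_1,\quad ZG=H+K_2+L+Z+\ol Z.$$

\begin{lem}\label{lem:mult}
Each $K_i$ occurs exactly once in $F(A_{\chi_2})$ and in $F(A_\rho)$.
\end{lem}
\begin{proof}
The object $A_{\chi_2}$ is $\omega_2$, which gives the first claim. The class $F(A_\rho)$ has dimension $D/5=(1,4,10)$ and acts on $\rho$ and $\psi$ by scalars $s$ and $s'$. Since $S$ is unitary, $|s'|\le5$. The multiplicities of $1$, $G$, and $K_i$ are
$$(3+2s+s')/5=2,\qquad n=(9-s')/5,\qquad(10+s'-s)/5=4-3n/2.$$
So $n=2$, and the last multiplicity is $1$.
\end{proof}

\subsection{Constraints on the rotation}
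Put $d=|G|=x^2$. Since $\nu_4(G)=2$, the $-1$ eigenspace of $\FT$ on $\End(GG)$ is two dimensional. It is spanned by $\id-dp_1$ and an orthogonal real unit vector $v=\sum y_jp_j$. Being orthogonal to $\id+dp_1$ as well, $v$ satisfies
$$\textstyle y_1=0,\qquad\sum|j|y_j=0,\qquad\sum|j|y_j^2=1.$$
We have $\FT(p_j)=|j|\sum_iq_{ij}p_i$, where $q_{1j}=1/d$ and
$$q_{ij}=\frac{\delta_{ij}}{|j|}-\frac1{d(d-1)}-2y_iy_j\qquad(i,j\ne1).$$
By \S\ref{sec:Q}, if $y_G=0$ then $1+G$ is a Q-system. We will show that $y_G=0$.

Write $(y_G,y_H,y_{K_1},y_{K_2},y_L)=(g,h,k+e,k-e,l)$, and put
$$\mu=k-h,\qquad\delta=l-g,\qquad Q=\mu^2-\delta^2-5e^2,\qquad\eta=\textstyle\sum y_j\,j\in R.$$
Then $\rho(\eta)=-\mu+\delta\sigma_z-\sqrt5e\sigma_x$, and the two conditions on $v$ give
\begin{gather}
g=0.426322\mu-1.377203k-0.654778\delta,\notag\\
12.37960\mu^2-41.26535\mu k+66.65242k^2+4.601975\delta^2+19.35878e^2=1,\label{eq:norm}\\
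\psi(\eta)=4.7544k-0.8526\mu+0.3096\delta,\qquad\chi_2(\eta)=1.3498\mu-2.2496k-1.1928\delta.\notag
\end{gather}

Recall that Ocneanu's tube algebra is a finite dimensional $\rm C^*$-algebra whose corner at $1$ is $R$. It has one irreducible representation for each simple $A\in Z(\C)$, and the component of this representation at $j$ has dimension $[F(A):j]$ \cite{Izu}. An isometry $u:j\to y\ol y$ with $j\neq1$ gives a tube from $1$ to $j$, namely a $y$-circle with a $j$-spoke. We scale this tube by $|y|/|j|$ if $y=y'$ below, and in general so that the following normalizations hold.

For two such tubes, $u^*u'$ consists of two concentric circles joined by a rung. If $\ol yy'$ is multiplicity free, then $u^*u'=\sum c_zz$, where the $c_z$ are the eigenvalues of the rung on $\ol yy'$. The rung is the rotation of a map of trace norm $\sqrt{|j|}$, and we scale the product $u^*u'$ by $\sqrt{|y||y'|}/|j|$ in total. Then
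\begin{equation}\label{eq:rung}
\textstyle\sum|z|c_z=0,\qquad\sum|z||c_z|^2=|y||y'|/|j|,\qquad c_1=1\text{ if }u=u'.
\end{equation}
The tube $u$ acts as a linear map $w_u:E\to\mathbb C^{[F(A_E):j]}$, and $u^*u'$ acts on $E$ by $w_u^*w_{u'}$. For $y=y'=G$ we obtain the positive elements
$$n_j=d\sum_iq_{ij}\,i=1+\frac d{|j|}\,j-\frac{G^2-1}{d-1}-2dy_j\eta.$$
Positivity of $\psi(n_G)$, $\rho(n_G)$, and $\chi_2(n_H)$ gives, respectively,
\begin{align}
&g\,\psi(\eta)\le0,\label{c1}\\
&g(\mu-\delta)\ge0\quad\text{and}\quad g(\mu-\delta)+dg^2Q\ge0,\label{c2}\\
&h\,\chi_2(\eta)\le0.0129.\label{c3}
\end{align}
Put $b_0=\frac1{2d}-\frac1{4e_3}=0.0453129$ and $b_1=\frac{\sqrt5}{4e_3}=0.0577533$, and let $\beta=2\sqrt5b_1$ and $\Delta=b_1^2-b_0^2$. By Lemma \ref{lem:mult}, both $\rho(n_{K_i})$ have determinant zero, that is,
\begin{equation}\label{c4}
(k\pm e)^2Q+(k\pm e)(2b_0\mu\pm\beta e)=\Delta.
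\end{equation}

Two more constraints come from planar diagrams. Put $M=\sum|j|y_j^3=dg^3+M'$. The element $\FT(p_G)^2$ is a square with four trivalent vertices, so it is rotationally invariant and hence orthogonal to $v$. (This is a triangular prism equation in the sense of \cite{LPRV}.) Expanding $\sum|j|y_jq_{Gj}^2=0$ shows that, if $g\ne0$,
\begin{equation}\label{c5}
M=g-\gamma/g,\qquad\text{where }\gamma=\frac{d+1}{4d(d-1)}=0.047372.
\end{equation}
Equivalently $M'=\Gamma(g)$, where $\Gamma(g)=g-dg^3-\gamma/g$ is odd and is increasing on $(0,0.27]$. Finally, the Schur product theorem \cite[Thm.~4.1]{Liu} gives $\operatorname{tr}\FT(p_H)^3\ge0$. Expanding $\sum|j|q_{Hj}^3\ge0$ shows that, if $h\neq0$,
\begin{equation}\label{c6}
\operatorname{sgn}(h)M\le f(|h|),\qquad\text{where }f(t)=1.5t-0.0864116/t+0.00112898/t^3.
\end{equation}

\subsection{Solving the constraints}
Equations \eqref{eq:norm} and \eqref{c4} cut out two explicit curves. All claims below about ranges and monotonicity concern explicit algebraic functions of one variable along these curves. Replacing $v$ by $-v$, we assume $k\ge0$.

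\begin{lem}\label{lem:e}
If $e\ne0$, then $g=0$.
\end{lem}
\begin{proof}
Suppose $g\ne0$. Put $s=\beta+Q$, and define $\lambda$ by $s=\beta/2-b_0\lambda$. The difference and sum of the equations \eqref{c4} give $\mu=\lambda k$ and $e^2=k^2+\Delta/s$. With \eqref{eq:norm} we get
$$k^2=\frac{4.601975s+0.0046814/s-0.188603}{16.98158\lambda^2-41.26535\lambda+63.00133},\qquad\delta^2=(5-\lambda^2)\Big(\frac{b_0^2}s-k^2\Big).$$
The numerator has the sign of $s$ and the denominator is positive, so $s>0$. The last factor has the sign of $12.38s^2-2.328s+0.1664$, which is positive, so $|\lambda|\le\sqrt5$. On this interval $k\ge0.04$ and $\delta^2\le\beta-s-5\Delta/s<0.314^2$. Hence $\psi(\eta)>0$, and $g<0$ by \eqref{c1}.

Suppose $\lambda\ge0$. Then \eqref{c2} gives $\delta\ge0$ and
$$(0.4057-0.2085\lambda)\,\delta\ge(1.25+1.051\lambda-0.136\lambda^2)\,k.$$
This forces $\delta/k>3.07$, $5.7$, and $10$ on $[0,\frac12]$, $[\frac12,1]$, and $[1,\sqrt5]$ respectively. But $k\ge0.08$ on $[0,1]$ and $\delta\le0.238$ on $[0,\frac12]$, so $\delta/k$ is less than $3$, $4$, and $8$ on these intervals.

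For $\lambda\le0$ and $\delta\ge0$, each column of the following table is monotone in $\lambda$.
$$\begin{array}{c|cccccc}
\lambda&k&\delta&g&h&l&2e_3(k^3+3ke^2)\\\hline
0&.08376&.2108&-.2534&.0838&-.0426&.0938\\
-1&.07271&.1610&-.2366&.1454&-.0756&.0608\\
-1.4&.06846&.1348&-.2234&.1643&-.0886&.0513\\
-1.7&.06555&.1093&-.2093&.1770&-.1000&.0455\\
-\sqrt5&.06095&0&-.1420&.1972&-.1420&.0372
\end{array}$$
For $\lambda\in[-1.4,0]$ we have $|\delta|>|\mu|$, so \eqref{c2} forces $\delta>0$. On $[-1,0]$ the table gives $M'>0.060$ and $\Gamma(g)<0.057$. On $[-1.4,-1]$ it gives $M'>0.0685$ and $\Gamma(g)<0.0672$. Both contradict \eqref{c5}.

For $\lambda\le-1.4$, changing the sign of $\delta$ only increases $g$, so the following bounds from \eqref{c5} hold for either sign. On $[-1.7,-1.4]$ we have $M>-0.012$ and $f(h)<-0.019$. On $[-\sqrt5,-1.7]$ we have $M>0.016$ and $f(h)<0.007$. Both contradict \eqref{c6}.
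\end{proof}

\begin{lem}\label{lem:e0}
If $e=0$, then $g=0$.
\end{lem}
\begin{proof}
Put $z=k\mu$. By \eqref{c4} and positivity of $\rho(n_{K_1})$, we have $z+b_0=\sqrt{b_1^2+k^2\delta^2}$. Then \eqref{eq:norm} becomes
$$66.65242k^4-(1+41.26535z)k^2+16.98158z^2+0.417058z-0.0059006=0,$$
with $0.01244\le z\le0.02554$. The two roots $k^2$ give a lower and an upper arc, meeting at $k=0.1241$. On the lower arc $z$ increases and $\mu$ decreases with $k$. On both arcs $|\delta|\le0.375$.

\smallskip\noindent\emph{Case $g>0$.}
If $k\ge0.071$, then $\mu\le0.2533$, so $\psi(\eta)>0$, contradicting \eqref{c1}. The rest of the lower arc is tabulated below for $\delta\le0$. Each column is monotone, except that $g$ has a single maximum, less than $0.256$, near $k=0.059$.
$$\begin{array}{cccccc}
k&\delta&\mu&g&h&l\\\hline
.03668&0&.3391&.0941&-.3024&.0941\\
.03703&-.06&.3371&.1320&-.3001&.0720\\
.03722&-.075&.3360&.1411&-.2988&.0661\\
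.03787&-.11&.3325&.1616&-.2946&.0516\\
.04&-.1763&.3217&.1975&-.2817&.0212\\
.05&-.2978&.2866&.2483&-.2366&-.0495\\
.06&-.3427&.2665&.2554&-.2065&-.0873\\
.071&-.3647&.2532&.2490&-.1822&-.1157
\end{array}$$
If $\delta\ge-0.06$ (including $\delta>0$), then $g\le0.1321$, so $M<-0.22$ by \eqref{c5}, while $f(|h|)<0.21$. Between the second and third rows, the table gives $M<-0.2056$ and $f(|h|)<0.2043$. Both contradict \eqref{c6}. On the five remaining intervals the table gives the following bounds, which contradict \eqref{c5}:
$$\begin{array}{c|ccccc}
\Gamma(g)>&-.2145&-.162&-.097&-.051&-.051\\
M'<&-.2166&-.190&-.112&-.073&-.054
\end{array}$$

\smallskip\noindent\emph{Case $g<0$, lower arc.}
By \eqref{c2} we have $\delta\ge\mu$, so $z\ge\Delta/2b_0>0.01414$. On the lower arc this gives $k>0.048$ and
$$h\,\chi_2(\eta)\ge(\mu-k)(2.249k-0.157\mu).$$
At $k=0.048$, $0.09$, and $0.1241$ we have $\mu=0.2920$, $0.2389$, and $0.2057$. Using these values and the last three rows of the table, the right side exceeds $0.013$ on each of the five subintervals. This contradicts \eqref{c3}.

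\smallskip\noindent\emph{Case $g<0$, upper arc.}
Again $\delta\ge\mu$ and $z>0.01414$. Here we compare the tubes $u$ and $u'$ with spoke $K_1$ and circles $G$ and $\ol Z$. Put $n=u^*u=n_{K_1}$, $n'=u'^*u'$, and $m=u'^*u$. The last two are supported on $Z\ol Z$ and $ZG$.

By Lemma \ref{lem:mult}, the tubes act on $\rho$ by row vectors $w$ and $w'$. We may take these to be real, because $\rho(n)$ and $\rho(n')$ are real. The same lemma gives
\begin{equation}\label{eq:rank1}
|\chi_2(m)|^2=\chi_2(n)\chi_2(n').
\end{equation}
The coefficients of $n'$ and $m$ are determined by $\rho(n')=w'^Tw'$, $\rho(m)=w'^Tw$, and the linear conditions in \eqref{eq:rung}. Solving for them gives
\begin{align*}
\chi_2(n')&=2.2496-1.2713w_1'^2-1.0061w_1'w_2'-0.0785w_2'^2,\\
\chi_2(m)&=w'\cdot p,\qquad p=(1.2594w_1+0.9387w_2,\ 0.9387w_1-0.6133w_2).
\end{align*}
The quadratic condition in \eqref{eq:rung} for $m$ reads
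$$4.5157|w|^2|w'|^2+9.0632w_1w_2w_1'w_2'+4.0389\big(|w|^2w_1'w_2'+|w'|^2w_1w_2\big)=4.5761.$$
In particular $w'\neq0$.

From $\rho(n)=w^Tw$ we read off $w_1w_2=-0.8118$, $|w_1|<|w_2|$, and
$$a:=|w|^2/2=0.63695+2dz\in[0.835,0.996].$$
Taking $w_1>0$, we get $p_1\in[-0.37,0.06]$ and $p_2\in[1.36,1.38]$. Using the quadratic condition to homogenize the constant term, we have $\chi_2(n')=w'\Omega w'^T$, where
$$\Omega=\begin{pmatrix}4.440a-2.883&1.986a-2.312\\1.986a-2.312&4.440a-1.690\end{pmatrix}.$$
This matrix is positive definite and increasing in $a$. Evaluating it at $a=0.835$ gives $p\,\Omega^{-1}p^T<1.4$. So \eqref{eq:rank1} and Cauchy--Schwarz force $\chi_2(n)<1.4$. On the other hand,
$$\chi_2(n)=1.8061-1.3498a+1.1928\sqrt{a^2-0.6590}+31.622k^2$$
is a concave function of $z$ on the upper arc, and it exceeds $1.58$ at both ends of our range. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
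By Propositions \ref{prop:types}, \ref{prop:12}, and \ref{prop:3}, we may assume that $\C$ has type 4. By Lemmas \ref{lem:e} and \ref{lem:e0}, $1+G$ is a Q-system. So $1+G=m\ol m$ for a simple object $m$ in a Morita equivalence between $\C$ and a unitary fusion category $\C'$, which also has dimension $D$. We claim that $\C'$ does not have type 4.

The formula $\dim\Hom(ym\to y'm)=[y(1+G):y']$ gives, in order,
\begin{gather*}
Gm=m+n,\qquad Hm=n+n_0,\qquad K_im=n+n_i,\\
Lm=n+n_1+n_2,\qquad Zm=n_0+n_2,\qquad\ol Zm=n_0+n_1.
\end{gather*}
Here $m,n,n_0,n_1,n_2$ are distinct, and they are all of the simple objects of the bimodule category. Their dimensions are $|m|$ times $1$, $x^2-1$, $x$, $x+1$, and $x+1$.

Suppose $\C'$ has type 4, with simples $G',K_1',\dots$. Then $\ol mm=1+G'$, and the same calculation on the right shows that $mK_1'$ is the sum of $n$ and exactly one of $n_1,n_2$. So $K_1'$ has different multiplicities in $\ol mZm$ and $\ol m\ol Zm$. This is impossible, because these objects are dual to each other and $K_1'$ is self-dual.

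Hence $\C'$ is $\EH_1$, $\EH_2$, or $\EH_3$. So $\C$ lies in the Extended Haagerup Morita equivalence class, and $\C\cong\EH_4$ by \cite{GMPPS}. \qed

\begin{thebibliography}{GMPPS}
\bibitem[Arh]{Arh} C.~Arhancet, \emph{Haagerup symmetries of the $E_8$ theory and conformal nets at central charge eight}, arXiv:2611.03560.
\bibitem[BJT]{BJT} D.~Barter, C.~Jones, H.~Tucker, \emph{Eigenvalues of rotations and braids in spherical fusion categories}, arXiv:1611.00071.
\bibitem[BMPS]{BMPS} S.~Bigelow, S.~Morrison, E.~Peters, N.~Snyder, \emph{Constructing the extended Haagerup planar algebra}, Acta Math. 209 (2012).
\bibitem[BNRW]{BNRW} P.~Bruillard, S.-H.~Ng, E.~Rowell, Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016).
\bibitem[DLN]{DLN} C.~Dong, X.~Lin, S.-H.~Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory 9 (2015).
\bibitem[EK]{EK} D.~Evans, Y.~Kawahigashi, \emph{Quantum symmetries on operator algebras}, Oxford University Press, 1998.
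\bibitem[GM]{GM} T.~Gannon, S.~Morrison, \emph{Modular data for the extended Haagerup subfactor}, arXiv:1606.07165.
\bibitem[GS]{GS} T.~Gannon, A.~Schopieray, \emph{Algebraic number fields generated by dimensions in fusion rings}, Commun. Number Theory Phys. 18 (2024).
\bibitem[GI]{GI} P.~Grossman, M.~Izumi, \emph{Classification of noncommuting quadrilaterals of factors}, Internat. J. Math. 19 (2008).
\bibitem[GMPPS]{GMPPS} P.~Grossman, S.~Morrison, D.~Penneys, E.~Peters, N.~Snyder, \emph{The Extended Haagerup fusion categories}, arXiv:1810.06076 (version of October 2018).
\bibitem[Haa]{Haa} U.~Haagerup, \emph{Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994.
\bibitem[Hua]{Hua} T.-C.~Huang, \emph{Haagerup conformal field theory at central charge eight}, arXiv:2610.14441.
\bibitem[Izu]{Izu} M.~Izumi, \emph{The structure of sectors associated with Longo--Rehren inclusions I}, Comm. Math. Phys. 213 (2000).
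\bibitem[JMS]{JMS} V.~Jones, S.~Morrison, N.~Snyder, \emph{The classification of subfactors of index at most 5}, Bull. Amer. Math. Soc. 51 (2014).
\bibitem[Liu]{Liu} Z.~Liu, \emph{Exchange relation planar algebras of small rank}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[LPRV]{LPRV} Z.~Liu, S.~Palcoux, Y.~Ren, G.~Vercleyen, \emph{Triangular prism equations and categorification}, arXiv:2203.06522.
\bibitem[MW]{MW} S.~Morrison, K.~Walker, \emph{The centre of the extended Haagerup subfactor has 22 simple objects}, arXiv:1404.3955.
\bibitem[NS]{NS} S.-H.~Ng, P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007).
\bibitem[Ost]{Ost} V.~Ostrik, \emph{Pivotal fusion categories of rank 3}, Mosc. Math. J. 15 (2015).
\bibitem[Sch]{Sch} A.~Schopieray, \emph{Norm, trace, and formal codegrees of fusion categories}, arXiv:2005.13760.
\end{thebibliography}
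\end{document}
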